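\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sE}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Existence of Equilateral Goldberg Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every icosahedral Goldberg cage bounds a convex polyhedron with planar faces, edges of equal length, and all the symmetries of the cage. We also show that a tetrahedral or octahedral cage has a symmetric realization of this kind exactly when its triangulation number is at most four. This establishes the list put forward by Schein and Gayed in 2014.
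\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of Steinitz says that every $3$-connected planar graph is the graph of a convex polyhedron, and Mani \cite{Mani} showed that the polyhedron can be chosen to display every symmetry of the graph. Neither theorem controls the lengths of the edges. The familiar convex polyhedra that have both equal edges and the symmetry of a regular solid are the Platonic solids, the Archimedean solids and Kepler's rhombic solids.

In 2014 Schein and Gayed \cite{SG} announced a fourth class, modelled on the cages of Goldberg \cite{Goldberg}. The Goldberg cage $\sG_p(m,n)$, for $p\in\{3,4,5\}$, is a trivalent map on the sphere whose faces are hexagons and $p$-gons. It is invariant under the tetrahedral, octahedral or icosahedral rotation group $\Gamma_p$, and its size is measured by the \emph{triangulation number} $T=m^2+mn+n^2$. For $p=5$ these are the icosahedral fullerenes, which also describe the shells of many viruses. Schein and Gayed asserted that every icosahedral cage can be made convex and equilateral with planar faces, and that the other two families stop at $T=4$. Their evidence is a count of equations and unknowns, together with solutions computed for small $T$. Such a count does not produce a real solution, let alone a convex one, and we know of no proof even that infinitely many of these polyhedra exist.

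The purpose of this paper is to decide the question for every cage. A \emph{realization} of a cage is a convex polyhedron in $\R^3$ whose boundary complex is isomorphic to the cage. In particular its faces are strictly convex planar polygons, and no two of them are coplanar. It is \emph{equilateral} if all its edges have length one.

\begin{thm}\label{thm:main}
Let $\sG=\sG_p(m,n)$ be a Goldberg cage with triangulation number $T$.
\begin{enumerate}[(i)]
\item If $p=5$, then $\sG$ has an equilateral realization on which every automorphism of $\sG$ is induced by an isometry.
\item If $p=3$ or $p=4$, then $\sG$ has an equilateral realization on which $\Gamma_p$ acts by isometries if and only if $T\le 4$.
\end{enumerate}
\end{thm}

The three cases allowed in (ii) are $T=1,3,4$. They give the tetrahedron and the cube, the truncated tetrahedron and truncated octahedron, and the chamfered tetrahedron and chamfered cube. Schein and Gayed also report that the solutions they compute are unique. We do not prove uniqueness here.

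Part (i) is developed in Sections~\ref{sec:weights}, \ref{sec:nondeg} and \ref{sec:existence}. The obstruction in part (ii) is independent of that development and is proved in Section~\ref{sec:obstruction}.

\subsection{Discussion of the literature}

We refer to \cite{BGS} for the history of the cages. The faces cannot in general be regular: among fullerenes this happens only for the dodecahedron and the truncated icosahedron (see \cite[Proposition 2]{Fernique}). Schein and Gayed therefore take the angles of the hexagons as unknowns and solve the equations expressing that the faces are planar. Their icosahedral examples reach $T=49$. Prescribing the edge lengths of a polyhedron with non-triangular faces is delicate even in small cases. For instance, Adrian-Himmelmann, Winter and Zhang \cite[Question 9.1]{AWZ} ask whether the regular dodecahedron is the only convex equilateral dodecahedron.

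By a classical duality, an equilateral polyhedron is the same thing as a stationary geodesic net on the round sphere, that is, a critical point of total length in the sense of \cite{AA}. Thus Theorem~\ref{thm:main}(i) also gives stationary geodesic triangulations of the sphere, with all degrees five or six, of every Goldberg type.

Much more is known when length is replaced by a quadratic energy. Tutte \cite{Tutte} and Colin de Verdi\`ere \cite{CdV} proved that minimizers are embeddings in the plane and in nonpositive curvature. On the sphere the relevant results are those of Lov\'asz and Schrijver \cite{LS} and Lov\'asz \cite{Lovasz} on Colin de Verdi\`ere matrices. These were applied to spherical parameterization in \cite{GGS} and to polyhedra with Platonic symmetry in \cite{SVW}, and symmetric Tutte embeddings of the sphere are studied in \cite{AKL}. Our Section~\ref{sec:weights} belongs to this circle of ideas. For length itself the embedding property can fail, because edges may shrink to points.

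\subsection{Discussion of methods}

We approximate the length by energies whose critical points are embedded, and we prove that nothing collapses in the limit. For this we put weights on the corners of the triangulation and compare their sums over triangles with their sums over vertices. This is the technique of Cauchy's lemma, in the form used by Schramm \cite{Schramm}, Pak \cite{Pak} and Bonsante--Wolf \cite[Section 5.2]{BW}. There the weights record changes of orientation, while ours record limiting angles and forces.

\subsubsection{A more detailed development}

Think of each edge of a geodesic triangulation as a string under tension. If the tensions balance at every vertex, they are the edge lengths of a dual convex polyhedron. We want all tensions to equal one. For $\epsilon>0$, a fixed point argument gives a balanced symmetric triangulation in which an edge of length $\theta$ has tension $\min(1,\sin\theta/\epsilon)$.

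As $\epsilon\to0$, clusters of vertices could merge, and neighbouring faces of the polyhedron would then become coplanar. Suppose first that a cluster is a single edge between two vertices of degree six. At one of its ends, the five other edges lie in a half-plane. But an odd number of unit vectors in an open half-plane has a sum of length greater than one, as in Problem 1 of the 1973 International Mathematical Olympiad. So the short edge, whose tension is at most one, can hold them only in a borderline case.

Lemma~\ref{lem:local} extends this observation to an inequality at every boundary vertex of an arbitrary cluster. By Euler's formula the sum of these inequalities is an equality when the cluster contains only vertices of degree six. A second count then shows that any degeneracy spreads over the whole sphere. Near a vertex of degree five, the symmetry allows a stronger inequality which forbids collapse altogether, and this finishes the argument.

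\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} recalls the cages, the duality between polyhedra and nets, and the results on matrices that we quote. Section~\ref{sec:weights} constructs the approximating nets. Section~\ref{sec:nondeg}, which contains the main argument, shows that they do not degenerate. Section~\ref{sec:existence} deduces the existence statements, and Section~\ref{sec:obstruction} rules out the remaining cages.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Goldberg triangulations}

Fix integers $m\ge1$ and $n\ge0$, and put $\omega=e^{i\pi/3}$ and $\zeta=m+n\omega$, so that $T=|\zeta|^2$. Let $\Pi_p$ be the regular solid with triangular faces, $p$ at each vertex, and with edge length $\sqrt T$. Its rotation group is $\Gamma_p$. Identify each face, by an orientation preserving isometry, with the triangle $0,\zeta,\omega\zeta$ in $\mathbb C$. The tiling of $\mathbb C$ by unit triangles with vertex set $\mathbb Z[\omega]$ then induces a $\Gamma_p$-invariant simplicial triangulation $\sT=\sT_p(m,n)$ of $\partial\Pi_p$; see \cite{Goldberg,BGS}. The cage $\sG_p(m,n)$ is its dual.

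We call the $12/(6-p)$ vertices of $\Pi_p$ the \emph{poles} of $\sT$. They have degree $p$, and all other vertices have degree six. We write $V$ and $E$ for the sets of vertices and edges of $\sT$. The graph $(V,E)$ is planar and $3$-connected, so the following applies to it.

\begin{thm}[Mani \cite{Mani}]\label{thm:mani}
Every $3$-connected planar graph is the graph of a convex polyhedron $Q$ such that each automorphism of the graph is induced by an isometry of $Q$.
\end{thm}

We always place the centroid of $Q$ at the origin, so that these isometries are linear.

\subsection{Nets and tensions}

\begin{defn}
A \emph{net} is a map $x:V\to S^2$ which sends the vertices of each triangle of $\sT$ to three independent vectors, in such a way that the resulting convex spherical triangles form a triangulation of $S^2$ isomorphic to $\sT$.
\end{defn}

For an edge $ab$ of a net, let $\theta_{ab}\in(0,\pi)$ be its length and let $u_{ab}$ be its unit tangent vector at $x_a$. Thus
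\begin{equation}\label{eq:tangent}
x_b=\cos\theta_{ab}\,x_a+\sin\theta_{ab}\,u_{ab}.
\end{equation}
A \emph{tension} on the net is a function $\tau:E\to(0,\infty)$ such that
\begin{equation}\label{eq:balance}
\sum_{b\sim a}\tau_{ab}\,u_{ab}=0\qquad\text{for all }a\in V.
\end{equation}
The net is \emph{stationary} if the constant function $1$ is a tension. The next lemma is classical; compare \cite{McMullen}.

\begin{lemma}\label{lem:dual}
The outer unit normals of a realization of the cage form a net, and its edge lengths form a tension. Conversely, every net with a tension arises in this way from a unique realization $P$ with centroid at the origin.
\end{lemma}

\begin{proof}
Given a realization, its normal fan cuts out a net on $S^2$. The vector $u_{ab}$ is the outer normal, in the plane of the face $a$, to the side shared with the face $b$. So \eqref{eq:balance} says that the boundary of the face $a$ closes up.

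Conversely, put $\nu_{ab}=x_a\times u_{ab}=-\nu_{ba}$. Let $L$ and $R$ be the two triangles containing $ab$, with $L$ on the side where $\ip{\nu_{ab},\cdot}>0$. We look for points $y_t\in\R^3$, one for each triangle $t$, with
\[
y_L-y_R=\tau_{ab}\,\nu_{ab}.
\]
By \eqref{eq:balance} these equations are compatible around each vertex. As the sphere is simply connected, they have a solution, unique up to translation. The function equal to $\ip{y_t,\cdot}$ on the cone over $t$ is continuous and strictly convex across each wall. It is therefore convex, and the cones are its maximal domains of linearity. So it is the support function of a polyhedron with vertices $y_t$ and with the required normal fan and edge lengths. The vertices of any such polyhedron satisfy the displayed equations, which gives uniqueness.
\end{proof}

By uniqueness, an orthogonal map which preserves the net and the tension also preserves $P$.

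\begin{lemma}\label{lem:cap}
Suppose that a net and a tension are invariant under a group of orthogonal maps acting irreducibly on $\R^3$. Then each triangle of the net lies in a spherical cap of radius $\arccos\frac13<\frac\pi2$.
\end{lemma}

\begin{proof}
By John's theorem \cite{John}, $P$ contains a unique ellipsoid of maximal volume, and $P$ lies in the threefold dilate of that ellipsoid about its centre. The ellipsoid is invariant, so it is a ball about the origin, say of radius $r$. If $z$ is a point of the triangle $t$, then
\[
\ip{y_t,z}=\max_{y\in P}\ip{y,z}\ge r\ge |y_t|/3.\qedhere
\]
\end{proof}

\subsection{The relevant matrices}

Let $G$ be a connected graph. A \emph{$G$-matrix} is a real symmetric matrix $M$, indexed by the vertices, with $M_{ab}<0$ when $a,b$ are adjacent and $M_{ab}=0$ when they are distinct and not adjacent. By the Perron--Frobenius theorem, its lowest eigenvalue is simple and has a positive eigenvector. We will use three known results.

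\begin{thm}\label{thm:matrices}
Let $G$ be planar and $3$-connected.
\begin{enumerate}[(a)]
\item \textup{(\cite{vdH}; see \cite[Section 13.10]{GR})} A $G$-matrix with exactly one negative eigenvalue has corank at most three.
\item \textup{(\cite{LS})} Suppose that such a matrix has corank three, and let $z_a\in\R^3$ list the values at $a$ of a basis of its kernel. Then $z_a\neq0$, and joining the points $z_a/|z_a|$ by shortest arcs embeds $G$ in $S^2$.
\item \textup{(\cite{Lovasz})} Let $Q$ be a convex polyhedron with graph $G$ and vertices $z_a$, containing the origin in its interior. Let $\ell_{ab}$ be the length of the edge of the polar polyhedron corresponding to $ab$. There is a $G$-matrix $M$ with exactly one negative eigenvalue such that $M_{ab}=-\ell_{ab}/|z_a\times z_b|$ on edges and $\sum_bM_{ab}z_b=0$ for all $a$.
\end{enumerate}
\end{thm}

\section{Nets with prescribed weights}\label{sec:weights}

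In this section and the next we take $p=5$, and $G$ is the graph of $\sT$. Let $\Gamma$ be the full automorphism group of $\sT$, acting on $\R^3$ by the isometries of a polyhedron $Q$ given by Theorem~\ref{thm:mani}. This action is faithful, and $\Gamma$ contains $\Gamma_5\cong A_5$, so the action is irreducible. A linear map commuting with $\Gamma$ has a real eigenvalue, and hence is a scalar.

A \emph{weight} is a $\Gamma$-invariant function $w:E\to(0,\infty)$.

\begin{prop}\label{prop:weights}
For every weight $w$ there is a $\Gamma$-equivariant net on which $w_{ab}\sin\theta_{ab}$ is a tension. It can be chosen so that the lengths $\theta_{ab}$ depend continuously on $w$.
\end{prop}

\begin{proof}
Let $\sE$ be the vector space of equivariant maps $V\to\R^3$, and let $\sM\subset\sE$ consist of those with values in $S^2$. Then $\sM$ is a compact manifold, namely a product of spheres of dimension at most two, one for each orbit of vertices. Consider on $\sM$ the energy
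\[
D_w(x)=\sum_{ab\in E}w_{ab}|x_a-x_b|^2 .
\]
Let $M=M(w,x)$ be the $G$-matrix with $M_{ab}=-w_{ab}$ on edges and $M_{aa}=\sum_{b\sim a}w_{ab}\ip{x_a,x_b}$. It commutes with $\Gamma$. The gradient of $D_w$ on $(S^2)^V$ at an equivariant point is equivariant. So $x$ is a critical point on $\sM$ if and only if
\begin{equation}\label{eq:critical}
\sum_bM_{ab}x_b=0\qquad\text{for all }a\in V.
\end{equation}
By irreducibility the vectors $x_a$ span $\R^3$, so at a critical point $M$ has corank at least three. Call a critical point \emph{good} if $M$ has exactly one negative eigenvalue. In that case the coordinates of $x$ form a basis of $\ker M$, by Theorem~\ref{thm:matrices}(a).

\emph{A good critical point is nondegenerate, and unique up to sign.} Put $q(y)=\sum_{a,b}M_{ab}\ip{y_a,y_b}$ for $y\in\sE$. The positive eigenvector $\varphi$ of $M$ is $\Gamma$-invariant, so $\sum_a\varphi_ay_a$ is fixed by $\Gamma$ and vanishes. Thus the coordinates of $y$ are orthogonal to $\varphi$, and $q(y)\ge0$. Equality means that $y_a=Ax_a$ for a linear map $A$. This map commutes with $\Gamma$, so $y\in\R x$.

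Now $D_w-q$ is constant on $\sM$, and \eqref{eq:critical} gives
\[
D_w(y)-D_w(x)=q(y)=q(y-x)\qquad(y\in\sM).
\]
Hence $\pm x$ are the only minima of $D_w$, and so they are the only good critical points. The Hessian at $x$ is the restriction of $2q$ to $T_x\sM$. It is positive definite because $x\notin T_x\sM$.

\emph{Every weight has a good critical point.} Let $\mathcal W$ be the set of weights which have one. Apply Theorem~\ref{thm:matrices}(c) to $Q$, and multiply the $(a,b)$ entry of the resulting matrix by $|z_a||z_b|$. This does not change the signature, and the new matrix is $M(w,x)$ for a weight $w$ and the critical point $x_a=z_a/|z_a|$. So $\mathcal W$ is not empty.

By the implicit function theorem, a good critical point continues to a critical point for all nearby weights. The matrix keeps a kernel of dimension at least three, so it keeps exactly one negative eigenvalue. Thus $\mathcal W$ is open, and $\pm x$ depends continuously on $w\in\mathcal W$.

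Finally, $\sM$ is compact, and a limit of good critical points is a critical point whose matrix has at most one negative eigenvalue. It has at least one, since its lowest eigenvalue is simple while zero is a multiple eigenvalue. So $\mathcal W$ is closed in the connected space of weights, and it contains them all.

\emph{A good critical point is a net.} By Theorem~\ref{thm:matrices}(b) it embeds $G$ by shortest arcs. As $G$ is $3$-connected, the faces of the embedding are the triangles of $\sT$. By \eqref{eq:tangent}, the component of \eqref{eq:critical} orthogonal to $x_a$ reads
\[
\sum_{b\sim a}w_{ab}\sin\theta_{ab}\,u_{ab}=0 .
\]
At most one neighbour is antipodal to $x_a$. So at least four distinct directions enter this sum with positive coefficients, and they cannot lie in a closed half-plane. Hence every angle of every face lies in $(0,\pi)$. If the vertices of a face were dependent, two of its sides would lie on a common great circle, which is now excluded. So they are independent, and the face is the convex triangle which they span. The last display gives the required tension.
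\end{proof}

\begin{cor}\label{cor:approx}
For every $\epsilon\in(0,1)$ there is a $\Gamma$-equivariant net on which
\begin{equation}\label{eq:tension}
\tau_{ab}=\min\bigl(1,\ \sin\theta_{ab}/\epsilon\bigr)
\end{equation}
is a tension.
\end{cor}

\begin{proof}
The weights with values in $[1,1/\epsilon]$ form a cube. The map which sends $w$ to the weight $1/\max(\epsilon,\sin\theta_{ab}(w))$ is a continuous map of this cube to itself. At a fixed point, which exists by Brouwer's theorem, $w_{ab}\sin\theta_{ab}$ is given by \eqref{eq:tension}.
\end{proof}

\section{A non-degeneration theorem}\label{sec:nondeg}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:nondeg}
Let $x^k$ be nets as in Corollary~\ref{cor:approx}, with parameters $\epsilon_k\to0$. Then a subsequence converges to a stationary net.
\end{thm}

We pass to a subsequence along which the positions $x^k_a$, the directions $u^k_{ab}$, the tensions $\tau^k_{ab}$ and the angles at all corners converge. We write $x_a$ and $u_{ab}$ for the limits, and we call $f_{ab}=\lim\tau^k_{ab}u^k_{ab}$ the \emph{force} along $ab$ at $a$. From now on, the angle of a corner means its limiting angle.

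An edge $ab$ is \emph{short} if $x_a=x_b$, and \emph{long} otherwise. By Lemma~\ref{lem:cap} the lengths of edges stay away from $\pi$, so long edges eventually have tension one. Therefore
\begin{equation}\label{eq:forces}
\begin{gathered}
\sum_{b\sim a}f_{ab}=0,\qquad |f_{ab}|\le1,\\
f_{ab}=u_{ab}\ \text{ if $ab$ is long},\qquad f_{ab}=-f_{ba}\ \text{ if $ab$ is short}.
\end{gathered}
\end{equation}

If two sides of a triangle are short, so is the third. Using Lemma~\ref{lem:cap} again, we find that each triangle is of one of four kinds.
\begin{itemize}
\item A \emph{small} triangle has three short sides. Its area tends to zero, so its angles sum to $\pi$.
\item A \emph{needle} $abc$ has exactly one short side $ab$, its \emph{base}. Here $u_{ac}=u_{bc}$, the angle at $c$ is zero, and the two base angles sum to $\pi$.
\item A \emph{flat} triangle has three long sides on a common great circle. Its angles are $0,0,\pi$.
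\item A \emph{proper} triangle has independent vertices. Its angles lie in $(0,\pi)$.
\end{itemize}
We must show that all triangles are proper.

\subsection{Clusters}

A \emph{cluster} is a connected component of the subcomplex of $\sT$ formed by all the vertices, the short edges and the small triangles. It is \emph{trivial} if it is a single vertex. A corner of a triangle is \emph{outer} if both of its sides are long.

Let $a$ be a vertex of a nontrivial cluster. A \emph{run} at $a$ is a maximal sequence of $j\ge1$ consecutive long edges at $a$. Its \emph{spread} $\beta\in[0,2\pi]$ is the sum of the angles of the $j-1$ outer corners between these edges. At each of its two ends the run is flanked by a base corner of a needle, and every base corner flanks exactly one run.

To the base corner at $a$ of a needle $abc$ with base $ab$ we attach the number
\[
\gamma=\arccos\ip{f_{ab},u_{ac}}\in[0,\pi].
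\]
This need not be the angle of the corner, since $f_{ab}$ need not be a unit vector. But by \eqref{eq:forces} the numbers attached to the two base corners of a needle still sum to $\pi$. For a run, we write $\gamma$ and $\gamma'$ for the numbers at its two ends.

\begin{lemma}\label{lem:euler}
Let $K$ be a nontrivial cluster with Euler characteristic $\chi$, containing $s$ poles and carrying $N$ runs. Then $N$ needles have their base in $K$, and, summing over the runs,
\begin{equation}\label{eq:euler}
\sum\beta=2\pi\chi,\qquad \sum(j-1)=N+6\chi-s .
\end{equation}
Consequently, for every real number $t$,
\begin{equation}\label{eq:sum}
\sum\bigl(t\beta+\gamma+\gamma'-(j-1)\pi\bigr)=\pi\bigl((2t-6)\chi+s\bigr).
\end{equation}
\end{lemma}

\begin{proof}
There are $2N$ base corners at vertices of $K$, hence $N$ needles with base in $K$. Let $V_K,E_K,F_K$ be the numbers of vertices, edges and triangles of $K$. Each side of a short edge is occupied by a small triangle or a needle, so $2E_K=3F_K+N$. Summing the angles, and then the degrees, at the vertices of $K$ gives
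\[
2\pi V_K=\pi F_K+\pi N+\sum\beta,\qquad 6V_K-s=2E_K+\sum j .
\]
These three relations imply \eqref{eq:euler}. Since $\sum(\gamma+\gamma')=\pi N$, we obtain \eqref{eq:sum}.
\end{proof}

\subsection{A local inequality}

\begin{lemma}\label{lem:local}
Consider a run of $j$ edges at a vertex of degree six.
\begin{enumerate}[(a)]
\item We have $3\beta+\gamma+\gamma'\ge(j-1)\pi$. If equality holds, then either $\beta=0$, or $\beta=\pi$ and at most two outer corners of the run have nonzero angle.
\item If $0<\beta\le2\pi/5$, then $\frac52\beta+\gamma+\gamma'>(j-1)\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_j$ be the directions of the edges of the run, in order. Let $f$ and $f'$ be the forces along the short edges next to $u_1$ and $u_j$. Thus $\cos\gamma=\ip{f,u_1}$ and $\cos\gamma'=\ip{f',u_j}$.

\emph{Case 1: $j=5$.} Here $f=f'=-\sum u_i$. If $\alpha_1,\dots,\alpha_4$ are the outer angles, then
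\[
1\ge\Bigl\langle\sum u_i,u_3\Bigr\rangle
=1+\bigl[\cos\alpha_2+\cos\alpha_3\bigr]+\bigl[\cos(\alpha_1+\alpha_2)+\cos(\alpha_3+\alpha_4)\bigr].
\]
For $y,z\ge0$ with $y+z\le\pi$ we have $\cos y+\cos z\ge0$, with equality only if $y+z=\pi$. So if $\beta\le\pi$, both brackets vanish, and then $\beta=\pi$ and $\alpha_1=\alpha_4=0$. In particular $\beta\ge\pi$ always, and (b) is vacuous.

The unit vector $(f,\sqrt{1-|f|^2})$ of $\R^2\times\R$ makes angles $\gamma$ and $\gamma'$ with $(u_1,0)$ and $(u_5,0)$. The angle between the latter two is $2\pi-\beta$. By the triangle inequality on the sphere,
\[
3\beta+\gamma+\gamma'\ge2\beta+2\pi\ge4\pi,
\]
and equality forces $\beta=\pi$. This proves (a).

\emph{Case 2: $j\le4$ and $\beta\ge\pi$.} Now $3\beta\ge(j-1)\pi$. Equality in (a) requires $j=4$, $\beta=\pi$ and $\gamma=\gamma'=0$. Then $f=u_1$ and $f'=u_4=-u_1$, so \eqref{eq:forces} gives $u_2+u_3=0$. Only the middle outer angle is nonzero.

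\emph{Case 3: $j\le4$ and $\beta<\pi$.} Put $h=\beta/2$, and let $e$ be the unit vector bisecting the run, so that $\ip{u_i,e}\ge\cos h$. The component of $f$ orthogonal to $u_1$ has length at most $\sin\gamma$. Hence $\ip{f,e}\ge\cos(h+\gamma)$, and similarly for $f'$. The remaining $4-j$ forces at the vertex have length at most one. Projecting the balance of forces on $e$, we get
\begin{equation}\label{eq:project}
j\cos h+C\le4-j,
\end{equation}
where, with $\sigma=h+\frac12(\gamma+\gamma')$,
\[
C=\cos(h+\gamma)+\cos(h+\gamma')=2\cos\sigma\,\cos\tfrac12(\gamma-\gamma').
\]
The last factor lies in $[0,1]$.

Suppose first that $\beta=0$. For $j=1$ there is nothing to prove. For $j=2$, \eqref{eq:project} gives $\cos\gamma+\cos\gamma'\le0$, so $\gamma+\gamma'\ge\pi$. For $j=3$ it gives $\gamma=\gamma'=\pi$, and for $j=4$ it is impossible. So (a) holds.

Suppose now that $0<\beta<\pi$, so that $j\ge2$. We prove (b) and the strict form of (a).

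Let $j=4$. Then \eqref{eq:project} gives $4\cos h\le2$, so $h\ge\pi/3$ and (b) is vacuous. If $3\beta+\gamma+\gamma'\le3\pi$, then $\sigma\le\frac{3\pi}2-2h<\pi$, and so $C\ge-2\sin2h$. Now \eqref{eq:project} gives $4\cos h\le4\sin h\cos h$, which is false because $h<\pi/2$.

Let $j=2$ or $j=3$. If $h>\pi/3$, then $3\beta>(j-1)\pi$ and (b) is vacuous. So we may assume $h\le\pi/3$, and it is enough to reach a contradiction from
\[
5h+\gamma+\gamma'\le(j-1)\pi .
\]
For $j=3$ this gives $\sigma\le\pi-\frac32h$, so $C\ge-2\cos\frac32h$. Then \eqref{eq:project} gives
\[
3\cos h-2\cos\tfrac32h\le1 .
\]
But the left side equals $1$ at $h=0$, and its derivative $3(\sin\frac32h-\sin h)$ is positive on $(0,\pi/3]$.

For $j=2$ it gives $\frac12(\gamma+\gamma')\le\frac\pi2-\frac52h$ and $\sigma\le\frac\pi2-\frac32h$. In particular $\frac52h\le\frac\pi2$, and
\[
C\ge2\sin\tfrac32h\,\sin\tfrac52h\ge2\sin^2h>2-2\cos h .
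\]
This again contradicts \eqref{eq:project}.
\end{proof}

\subsection{The poles}

\begin{lemma}\label{lem:poles}
Every pole is a trivial cluster, and the five triangles containing it are proper.
\end{lemma}

\begin{proof}
A pole $o$ is fixed by an element $R\in\Gamma_5$ of order five, which acts on $\R^3$ as a rotation. So $x^k_o$ lies on the axis of $R$. There are finitely many such axes and each $x^k$ is injective, so distinct poles have distinct limits. Hence the cluster $K$ of $o$ contains no other pole.

Suppose that $K$ is nontrivial. It is invariant under $R$. A simplex preserved by $R$ has all its vertices fixed, and $R$ fixes only $o$ and the opposite pole. So $R$ permutes the simplices of $K$ other than $o$ in orbits of five, and $\chi(K)\equiv1\pmod5$. We have $\chi(K)\ge0$ by \eqref{eq:euler}, and $\chi(K)\le2$ because $K$ is a connected subcomplex of the sphere. Thus $\chi(K)=1$, and the spreads sum to $2\pi$.

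By symmetry all five edges at $o$ are short. So the runs of $K$ occur at vertices of degree six, in orbits of five, and each has spread at most $2\pi/5$. Take $t=\frac52$ in \eqref{eq:sum}. The right side is zero. On the left, the terms with $\beta=0$ are nonnegative by Lemma~\ref{lem:local}(a). The other terms are positive by Lemma~\ref{lem:local}(b), and there is at least one of them. This is a contradiction.

So all five corners at $o$ are outer, and by symmetry their angles equal $2\pi/5$. An outer corner with angle in $(0,\pi)$ belongs to a proper triangle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nondeg}}

\begin{proof}
We assign a \emph{charge} to each corner of $\sT$ as follows.
\begin{itemize}
\item An outer corner has charge $1$ if its angle is zero, charge $0$ if its angle lies in $(0,\pi)$, and charge $-2$ if its angle is $\pi$.
\item A base corner of a needle has charge $-\frac12$.
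\item A corner of a small triangle has charge $0$.
\end{itemize}
In each of the four kinds of triangle, the three charges sum to zero. The charge of a cluster is the sum of the charges of all corners at its vertices. So the charges of the clusters sum to zero.

We claim that every cluster has nonnegative charge, and that if its charge is zero, then either all or none of the triangles meeting it are proper. For a pole this follows from Lemma~\ref{lem:poles}.

Consider a trivial cluster of degree six. Its six corners are outer. If none has angle $\pi$, its charge is the number of zero angles, and this vanishes only when all six triangles are proper. If one has angle $\pi$, the six directions lie in a closed half-plane. They sum to zero, so they all lie on its boundary line. The angles are then $\pi,\pi,0,0,0,0$ in some order, the charge is zero, and no triangle is proper.

Now consider a nontrivial cluster $K$. By Lemma~\ref{lem:poles} it contains no pole, so for $t=3$ the right side of \eqref{eq:sum} is zero. Hence equality holds in Lemma~\ref{lem:local}(a) for every run of $K$. By \eqref{eq:euler}, exactly $2\chi$ runs have spread $\pi$, and the others have spread zero. Also by \eqref{eq:euler}, there are $N+6\chi$ outer corners at $K$.

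If all these outer corners had angle zero, the charge of $K$ would be $(N+6\chi)-N=6\chi$. A run of spread $\pi$ with a single nonzero angle lowers this figure by $3$. A run of spread $\pi$ with two nonzero angles lowers it by $2$. There are no other possibilities, by Lemma~\ref{lem:local}(a). So the charge of $K$ is the number of runs with two nonzero angles. If it is zero, then every outer angle at $K$ is $0$ or $\pi$, and no proper triangle meets $K$. The claim follows.

Thus every cluster has charge zero. In particular, if one triangle at a vertex is proper, then all triangles at that vertex are proper. The triangles at the poles are proper and $\sT$ is connected, so every triangle is proper.

The limit triangles fit together around each vertex with total angle $2\pi$. They therefore define a covering map from $\sT$ to $S^2$, which must be a homeomorphism. So $x$ is a net. All its edges are long, and by \eqref{eq:forces} it is stationary.
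\end{proof}

\section{Existence of the polyhedra}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Corollary~\ref{cor:approx} and Theorem~\ref{thm:nondeg} give a $\Gamma$-equivariant stationary net. By Lemma~\ref{lem:dual}, this net and the tension $1$ determine an equilateral realization $P$ of the cage. The group $\Gamma$ preserves $P$, and it permutes the faces of $P$ as it permutes $V$. Since $\Gamma$ is the automorphism group of the cage, the proof is complete.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}(ii)]
If $T\le4$, then $T\in\{1,3,4\}$, and each vertex of $\sT$ is a vertex, a face centre or an edge midpoint of $\Pi_p$. So it is fixed by a nontrivial element of $\Gamma_p$. Radial projection of the polyhedron in Theorem~\ref{thm:mani} gives an equivariant net. At each vertex $a$, the vector $\sum_b u_{ab}$ is orthogonal to $x_a$ and fixed by a nontrivial rotation about $x_a$, so it vanishes. The net is stationary, and Lemma~\ref{lem:dual} applies.
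\end{proof}

\section{Tetrahedral and octahedral cages}\label{sec:obstruction}

In this section $p\in\{3,4\}$ and $T>4$. As $5$ and $6$ are not of the form $m^2+mn+n^2$, we have $T\ge7$. Suppose that the cage has an equilateral realization on which $\Gamma_p$ acts by isometries. By Lemma~\ref{lem:dual} we obtain a stationary net on which $\Gamma_p$ acts faithfully by rotations. We identify vertices with their images in $S^2$, and we look for a contradiction.

\subsection{Kites}

A \emph{kite} at a pole $o$ is the union of a triangle $oab$ with the other triangle $abd$ on the edge $ab$. In the flat metric of $\partial\Pi_p$, the centres of both triangles lie within $2/\sqrt3$ of $o$, and $a,b,d$ lie within $\sqrt3$ of $o$. Distinct poles are at distance at least $\sqrt7>4/\sqrt3$. It follows that $a,b,d$ are not poles, and that
\begin{equation}\label{eq:disjoint}
\text{kites at different poles have disjoint interiors.}
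\end{equation}

The $p$ triangles at $o$ are congruent and isosceles, with angle $2\pi/p$ at $o$. Let $r$ be the length of their legs, $\ell$ the length of their base, and $\alpha$ their base angle. Spherical trigonometry gives
\begin{equation}\label{eq:napier}
\cos r=\cot\alpha\,\cot\frac\pi p,\qquad \cos\frac\ell2=\frac{\cos(\pi/p)}{\sin\alpha}.
\end{equation}
The total area of these triangles is $2p\alpha-(p-2)\pi$. It is positive, and it is at most $\pi(6-p)/3$ because there are $12/(6-p)$ poles. Hence
\begin{equation}\label{eq:alpha}
\frac\pi2-\frac\pi p<\alpha\le\frac\pi3,
\end{equation}
and in particular $r<\pi/2$. Write the angles of the kite at $a$ and $b$ as $\pi-\phi$ and $\pi-\psi$.

\begin{lemma}\label{lem:kite}
We have $\phi,\psi\in(0,\pi/2)$, and
\[
\phi+\psi\le2\alpha,\qquad \tan\phi\,\tan\psi\le\tan^2\alpha .
\]
In particular the kites are convex.
\end{lemma}

\begin{proof}
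Identify the tangent plane at $a$ with $\mathbb C$ so that $u_{ao}=-1$ and $u_{ad}=e^{i\phi}$. By the rotational symmetry about $o$, the six directions at $a$ are $-1$, $-e^{\pm i\alpha}$, $e^{i\phi}$, $e^{i\eta}$ and $e^{-i\psi}$, for some $\eta$ with $\pi>\phi>\eta>-\psi>-\pi$. Put $c=\cos\alpha$, so that $c\ge\frac12$. Stationarity reads
\[
e^{i\phi}+e^{i\eta}+e^{-i\psi}=1+2c .
\]
The imaginary part shows that $\phi,\psi>0$. The real part shows that $\cos\phi+\cos\psi\ge2c\ge1$, so both angles are acute.

Put $h=\frac12(\phi+\psi)$ and $\delta=\frac12(\phi-\psi)$. The imaginary part gives $\sin\eta=-2\cos h\sin\delta$. Since $1-\cos\eta\ge\frac12\sin^2\eta$, the real part gives
\[
\cos h\cos\delta\ge c+\cos^2h\,\sin^2\delta .
\]
In particular $\cos h\ge c$, which is the first inequality. It follows that $\cos h\cos\delta\ge c(1+c\sin^2\delta)$. Squaring, and using $\cos^{-2}\delta\ge1+\sin^2\delta$, we get
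\[
\cos^2h\ge c^2+c^2(1+2c)\sin^2\delta\ge c^2+(1-2c^2)\sin^2\delta ,
\]
where the last step holds because $c^2(1+2c)\ge\frac12\ge1-2c^2$. Therefore
\[
\cos\phi\cos\psi=\cos^2h-\sin^2\delta\ge c^2\cos2\delta=c^2(\cos\phi\cos\psi+\sin\phi\sin\psi),
\]
which is the second inequality. Finally, all four angles of a kite are less than $\pi$, so it is convex.
\end{proof}

\subsection{The tetrahedral case}

Let $p=3$. The triangle $abd$ has angles $A=\pi-\alpha-\phi$ and $B=\pi-\alpha-\psi$ at $a$ and $b$, and $|A-B|<\pi/2$. Let $D$ be its angle at $d$. The law of cosines for angles and \eqref{eq:napier} give
\[
\cos D=-\cos^2\frac\ell2\,\cos(A+B)-\sin^2\frac\ell2\,\cos(A-B)\le\cos^2\frac\ell2=\frac1{4\sin^2\alpha}.
\]
Put $y=2\alpha-\pi/3$. By \eqref{eq:alpha} we have $0<y\le\pi/3$. Since $4\sin^2\alpha=2-\cos y+\sqrt3\sin y$,
\[
4\sin^2\alpha\,\cos y-1=\sqrt3\,\sin y\cos y-(1-\cos y)^2 .
\]
This is positive, because $\cos y\ge1-\cos y$ and $\sqrt3\sin y>1-\cos y$. Hence $\cos D<\cos y$, that is, $D>2\alpha-\pi/3$. By Lemma~\ref{lem:kite}, the area of the kite is
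\[
\frac{2\pi}3-\phi-\psi+D>\frac\pi3 .
\]

The three kites at a pole are convex and occupy different sectors there, so their interiors are disjoint. With \eqref{eq:disjoint}, we have found twelve regions of $S^2$ with disjoint interiors, each of area greater than $\pi/3$. This is impossible.

\subsection{The octahedral case}

Let $p=4$, and regard $o$ as the north pole of the sphere. The points $a$ and $b$ lie at colatitude $r<\pi/2$, and their longitudes differ by $\pi/2$. The arcs $ad$ and $bd$ leave them at the acute angles $\phi$ and $\psi$ to the southward meridians, each moving towards the other in longitude. The great circles carrying these arcs reach the equator after changes of longitude $\lambda,\lambda'\in(0,\pi/2)$, where
\[
\tan\lambda=\cos r\,\tan\phi,\qquad\tan\lambda'=\cos r\,\tan\psi .
\]
By \eqref{eq:napier} we have $\cos r=\cot\alpha$. So Lemma~\ref{lem:kite} gives $\tan\lambda\tan\lambda'\le1$, that is, $\lambda+\lambda'\le\pi/2$. The two arcs therefore cannot meet north of the equator, and the diagonal $od$ of the kite has length at least $\pi/2$.

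Let $\mu$ be the part of this diagonal from $o$ to the equator. By convexity, $\mu$ lies in the interior of the kite except possibly for its endpoints. The six poles are the points on the fourfold axes of $\Gamma_4$, so they are the vertices of a division of $S^2$ into eight octants. The kite contains no pole other than $o$. Hence $\mu$ crosses an octant from the vertex $o$ to an interior point of the opposite side.

The rotation of order three of this octant belongs to $\Gamma_4$. It carries $\mu$ to an arc from a second vertex of the octant to an interior point of the side opposite that vertex. Two such arcs cross inside the octant. So two kites at different poles have a common interior point, contrary to \eqref{eq:disjoint}. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AWZ} M. Adrian-Himmelmann, M. Winter and Z. Zhang, \emph{Deformations and second-order rigidity of polytopes}, arXiv:2607.09252.

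\bibitem{AKL} N. Aigerman, S. Z. Kovalsky and Y. Lipman, \emph{Spherical orbifold Tutte embeddings}, ACM Trans. Graph. \textbf{36} (2017), no.~4.

\bibitem{AA} W. K. Allard and F. J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{BW} F. Bonsante and M. Wolf, \emph{Projective rigidity of circle packings}, arXiv:2307.08972.

\bibitem{BGS} G. Brinkmann, P. Goetschalckx and S. Schein, \emph{Goldberg, Fuller, Caspar, Klug and Coxeter and a general approach to local symmetry-preserving operations}, arXiv:1705.02848.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

\bibitem{Fernique} T. Fernique, \emph{Telstar balls gone wild}, arXiv:2606.28415.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Graduate Texts in Mathematics 207, Springer, 2001.

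\bibitem{Goldberg} M. Goldberg, \emph{A class of multi-symmetric polyhedra}, T\^ohoku Math. J. \textbf{43} (1937), 104--108.

\bibitem{GGS} C. Gotsman, X. Gu and A. Sheffer, \emph{Fundamentals of spherical parameterization for 3D meshes}, ACM Trans. Graph. \textbf{22} (2003), 358--363.

\bibitem{vdH} H. van der Holst, \emph{A short proof of the planarity characterization of Colin de Verdi\`ere}, J. Combin. Theory Ser. B \textbf{65} (1995), 269--272.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{Lovasz} L. Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001), 223--236.

\bibitem{LS} L. Lov\'asz and A. Schrijver, \emph{On the null space of a Colin de Verdi\`ere matrix}, Ann. Inst. Fourier \textbf{49} (1999), 1017--1026.

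\bibitem{Mani} P. Mani, \emph{Automorphismen von polyedrischen Graphen}, Math. Ann. \textbf{192} (1971), 279--303.

\bibitem{McMullen} P. McMullen, \emph{Weights on polytopes}, Discrete Comput. Geom. \textbf{15} (1996), 363--388.

\bibitem{Pak} I. Pak, \emph{A short proof of rigidity of convex polytopes}, Siberian Math. J. \textbf{47} (2006), 710--713.

\bibitem{SG} S. Schein and J. M. Gayed, \emph{Fourth class of convex equilateral polyhedron with polyhedral symmetry related to fullerenes and viruses}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 2920--2925.

\bibitem{Schramm} O. Schramm, \emph{How to cage an egg}, Invent. Math. \textbf{107} (1992), 543--560.

\bibitem{SVW} V. Schreiber, A. P. Veselov and J. P. Ward, \emph{In search for a perfect shape of polyhedra: Buffon transformation}, arXiv:1402.5354.

\bibitem{Tutte} W. T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

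\end{thebibliography}

\end{document}
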